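\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\op}[1]{\operatorname{#1}}

\begin{document}

\title{A short proof of the Bogomolov-Tian-Todorov theorem for
  Landau-Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
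We give a short proof of the theorem of Katzarkov, Kontsevich and
Pantev that tame compactified Landau-Ginzburg models of Calabi-Yau
type have unobstructed deformations, and of their stronger statement
that the controlling dg Lie algebra is homotopy abelian. Once a
general fiber is added to the boundary, the potential is the ratio of
two logarithmic volume forms, and we deform it by deforming the two
forms. The only Hodge theory required is Deligne's degeneration
theorem for a normal crossings pair. We also treat the variant in
which the boundary stays globally constant.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the deformation theory of a non-compact
Calabi-Yau manifold $Y$ equipped with a regular function, that is, of
a Landau-Ginzburg model. A compact Calabi-Yau manifold has a smooth
versal deformation space, by the theorem of Bogomolov, Tian and
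Todorov \cite{Bog,Tia,Tod}. Katzarkov, Kontsevich and Pantev
\cite{KKP17} found the counterpart of this theorem for Landau-Ginzburg
models. They write $Y=Z-D$ with $Z$ projective and $D$ anti-canonical,
extend the function to a morphism $f:Z\to\PP^1$, and study the
deformations of $(Z,f)$ that preserve the boundary $D$. As they do, we
denote this deformation problem by $(Z,f)_D$. Our aim is a new proof
of their main result:

\begin{thm}\label{thm:main}
Let $Z$ be a smooth complex projective variety with a flat morphism
$f:Z\to\PP^1$, and let $D\in|-K_Z|$ be a reduced divisor with strict
normal crossings. Suppose that the pole divisor $P=f^*(\infty)$
satisfies $P\le D$. Then $(Z,f)_D$ has a smooth versal deformation
space.
\end{thm}

In \cite{KKP17} it is assumed in addition that $P$ is the whole
vertical part of $D$, and that the critical locus of $f$ avoids the
horizontal part. We will not use these assumptions. As in
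\cite{KKP17}, we prove more, namely that the dg Lie algebra of the
problem is homotopy abelian (Theorem~\ref{theo:ha}).

The original proof passes through the complex of $f$-adapted
logarithmic forms. One has to show that its hypercohomology for the
differential $c_1d+c_2\,df\wedge$ has dimension independent of
$(c_1,c_2)$. In \cite{KKP17} this double degeneration is obtained from
a new variant of the Deligne-Illusie argument in characteristic $p$, a
limit computation for a Gauss-Manin connection, and the
Barannikov-Kontsevich theorem. The other proofs known to us rely on
mixed Hodge modules or twistor $\mathcal D$-modules \cite{ESY,Moc}.

None of this is needed for Theorem~\ref{thm:main}. Translate $f$ so
that $F=f^*(0)$ is a general fiber, and put $E=D+F$. Let $\omega$ be a
volume form on $Y$ with simple poles along $D$. Then $\omega'=\omega/f$
has no zeros either, and it has simple poles along $D-P+F$. So $E$
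contains \emph{two} anti-canonical divisors, and
\[
f=\omega/\omega'.
\]
The usual Tian-Todorov argument, applied to $\omega$, shows that
$(Z,E,\omega)$ deforms without obstructions. Applied to $\omega'$, it
shows that $\omega'$ extends along any such deformation. The ratio of
the two extended forms is the deformed potential. This is the entire
proof. Section~\ref{sec:moduli} carries it out, including the
Tian-Todorov argument itself. Apart from the standard formalism of dg
Lie algebras, it quotes one substantial result,
Theorem~\ref{theo:deligne}, which is classical and involves no
potential.

Several ingredients have earlier sources. The unobstructedness of the
pair $(Z,E)$ is a case of the generalized Tian-Todorov theorem of
\cite[Section~4.3]{KKP08}; see also \cite{Ran,Iac}, and
\cite[Section~6]{Cao} for R.~Zhang's extension to K\"ahler manifolds.
Thus Lemma~\ref{lemma:lift} below is known in substance, and its proof
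uses the familiar exponential of a contraction operator
\cite{Tod,BK,LRY}. An analogous lifting statement for tuples of forms
in mixed characteristic is in \cite{Zou}. Forms vanishing on a smooth
fiber already occur in \cite[Section~2.4]{KKP17}, where the fiber is
then sent to infinity. Deforming a fibration by way of a general member
of its linear system is the strategy of \cite{BDF} for compact
Calabi-Yau manifolds. The pairs $(Z,F)$ are studied in \cite{DHK},
where their unobstructedness is deduced from the theorem of
\cite{KKP17}. What we add is the observation that the identity
$f=\omega/\omega'$ reduces the theorem with a potential to the theorem
without one.

The dg Lie algebra used in \cite{KKP17} describes deformations in which
$(Z,D)$ is \emph{locally} trivial. The requirement that the boundary be
fixed can also be read as asking that $D$ deform as a global product.
This is a different problem, and in Section~\ref{sec:constant} we show
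that it is unobstructed too. Section~\ref{sec:moduli} does not depend
on this complement.

\section{Deformations of Landau-Ginzburg models}\label{sec:moduli}

In this section we prove Theorem~\ref{thm:main}. We first reduce it to
a lifting property for potentials, then reduce that to a lifting
property for volume forms, and finally derive the latter from Hodge
theory. Throughout, $(Z,f,D)$ is as in Theorem~\ref{thm:main},
$n=\dim Z$, and we work in the analytic topology.

\subsection{The controlling dg Lie algebra}

We regard $f$ as a meromorphic function, and use the coordinate vector
field on $\mathbb A^1$ to identify $f^*T_{\PP^1}(-\log\infty)$ with
$\OO_Z(P)$. The deformation problem $(Z,f)_D$ of
\cite[Section~2.3]{KKP17} is the one governed by the sheaf of dg Lie
algebras
\[
\g=\bigl[\,T_Z(-\log D)\xrightarrow{\ \xi\mapsto\xi(f)\ }\OO_Z(P)\,\bigr],
\]
placed in degrees $0$ and $1$. The bracket consists of the commutator
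of vector fields and of $[\xi,w]=\xi(w)$.

A dg Lie algebra is \emph{homotopy abelian} if it receives an
$L_\infty$ quasi-isomorphism from a graded vector space $H$ with zero
differential and zero bracket. Quasi-isomorphisms preserve deformation
functors \cite[Section~4]{Kon}, so the versal deformation space is then
the formal neighborhood of $0$ in $H^1$. Hence Theorem~\ref{thm:main}
is a consequence of the following

\begin{theo}\label{theo:ha}
The dg Lie algebra $R\Gamma(Z,\g)$ is homotopy abelian.
\end{theo}

We will compute with the Dolbeault model
\[
L=A^{0,\bullet}\bigl(T_Z(-\log D)\bigr)\oplus
  A^{0,\bullet}\bigl(\OO_Z(P)\bigr)[-1]
\]
of $R\Gamma(Z,\g)$. Here $A^{0,\bullet}(V)$ is the space of smooth
$(0,\bullet)$-forms on $Z$ with values in a holomorphic vector bundle
$V$, and we put $A^{0,\bullet}=A^{0,\bullet}(\OO_Z)$. A vector valued
form $\varphi=\sum\varphi_j\partial_j$, where
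$\partial_j=\partial/\partial z_j$, acts on $(0,\bullet)$-forms by
$\varphi(b)=\sum\varphi_j\wedge\partial_jb$. To fix the signs, adjoin
to the $(0,\bullet)$-forms on $Y$ a variable $\theta$ of degree $-1$
and view the elements of $L$ as derivations
$\varphi+w\,\partial_\theta$. The bracket is then the graded
commutator, the differential is $[\db+f\partial_\theta,\,\cdot\,]$, and
a section $w$ of $\g^1$ corresponds to $-w\,\partial_\theta$.

By a \emph{test algebra} we mean a finite dimensional graded
commutative algebra $R=\C\oplus\m$, where $\m$ is a nilpotent graded
ideal. A \emph{small extension} is a quotient map $R\to R_0=R/I$ by a
graded ideal $I\subset\m$ with $\m I=0$. In tensor products with $R$ we
use total degrees and the Koszul sign rule. A reader who wants only
Theorem~\ref{thm:main} may take $R$ to be an ordinary Artin algebra.

Let $\op{MC}_L(R)$ be the set of Maurer-Cartan elements of
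$L\otimes\m$. An element $\varphi+w\,\partial_\theta$ of degree $1$
belongs to it when $\db+\varphi+(f+w)\partial_\theta$ has square zero.
With $\db_\varphi=\db+\varphi$ and $\tilde f=f+w$ this reads
\begin{equation}\label{eq:MC}
\kappa(\varphi):=\db\varphi+\tfrac12[\varphi,\varphi]=0,
\qquad\qquad \db_\varphi\tilde f=0 .
\end{equation}
We write Maurer-Cartan elements as pairs $(\varphi,\tilde f)$, and call
$\varphi$ \emph{integrable} if $\kappa(\varphi)=0$.

\subsection{Adding a fiber to the boundary}

By Bertini's theorem, a general fiber of $f$ is smooth and transverse
to all strata of $D$. Subtracting a constant from $f$ does not change
$\g$, so we may assume that $F=f^*(0)$ is such a fiber. Then $E=D+F$ is
a reduced strict normal crossings divisor. Put
\[
\Theta=T_Z(-\log E).
\]
The divisor $F-P$ of $f$ is supported on $E$, so $\xi(f)/f$ is
holomorphic for all $\xi\in\Theta$. Therefore
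$\h=[\,\Theta\to f\cdot\OO_Z\,]$ is a subsheaf of dg Lie algebras of
$\g$.

\begin{lemma}\label{lemma:qis}
The inclusion $\h\subset\g$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The two complexes agree away from $F$. Near a point of $F$ choose
coordinates in which $f=z_1$ and $D$ is defined by a product of some of
the other coordinates. There $\g/\h$ is the complex
$\OO_F\cdot\partial_1\to\OO_F$, $\partial_1\mapsto1$, which is acyclic.
\end{proof}

Let $M\subset L$ be the Dolbeault model of $\h$, and let $U(R)$ be the
commutative multiplicative group $1+(A^{0,\bullet}\otimes\m)^0$. The
set $\op{MC}_M(R)$ consists of the solutions of \eqref{eq:MC} with
\[
\varphi\in\bigl(A^{0,\bullet}(\Theta)\otimes\m\bigr)^1,
\qquad \tilde f\in f\cdot U(R).
\]
From now on $\varphi$ always takes values in $\Theta$. The statement we
will actually prove is the following

\begin{prop}\label{prop:lift}
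For every small extension $R\to R_0$ the map
$\op{MC}_M(R)\to\op{MC}_M(R_0)$ is surjective.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:ha}, given
  Proposition~\ref{prop:lift}]
The space $H=H^\bullet(M)$ is finite dimensional. Choose homogeneous
cocycles $x_1,\dots,x_N$ representing a basis. Let $S$ be the free
graded commutative algebra on variables $t_i$ of degree $1-\deg x_i$.
Then $\sum x_it_i$ is a Maurer-Cartan element over $S/(t)^2$. Lifting
it successively to all $S/(t)^k$, we get a formal series
\[
x(t)=\sum x_it_i+\text{(terms of higher order)}
\]
that solves the Maurer-Cartan equation in $M$. Such a series is the
same thing as an $L_\infty$ morphism to $M$ from the space $H$ with
zero differential and bracket, the components of the morphism being the
Taylor coefficients of the series \cite[Section~4]{Kon}. Its linear
part induces the identity on $H$, so it is a quasi-isomorphism. By
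Lemma~\ref{lemma:qis}, so is its composition with the inclusion
$M\subset L$.
\end{proof}

\subsection{The potential as a ratio of volume forms}

Call a meromorphic $n$-form $\eta$ on $Z$ a \emph{logarithmic volume
form} if its divisor is $B-E$ for some divisor $B$ with $0\le B\le E$.
Equivalently, $\eta$ is a generator of $\Omega^n_Z(\log E)(-B)$. If
locally $\eta=g\,dz_1\wedge\dots\wedge dz_n$, then the divergence of
$\varphi$ with respect to $\eta$ is
\begin{equation}\label{eq:div}
\op{div}_\eta\varphi=\sum_j\partial_j\varphi_j+\varphi(g)/g .
\end{equation}
As usual it does not depend on the coordinates. It has no poles,
because $\varphi$ is logarithmic along $E$.

\begin{defi}
An \emph{$\eta$-pair} over $R$ consists of an integrable
$\varphi\in(A^{0,\bullet}(\Theta)\otimes\m)^1$ and an element
$a\in U(R)$ such that
\[
\rho_\eta(\varphi,a):=a^{-1}\db_\varphi a+\op{div}_\eta\varphi=0 .
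\]
\end{defi}

Geometrically, $\varphi$ is a deformation of $(Z,E)$, and $a$ is an
extension of $\eta$ to it; see \eqref{eq:dPhi} below. Such pairs can
always be lifted:

\begin{lemma}\label{lemma:lift}
Let $\eta$ be a logarithmic volume form, $R\to R_0$ a small extension,
and $(\varphi_0,a_0)$ an $\eta$-pair over $R_0$.
\begin{itemize}
\item[\textup{(a)}] The pair $(\varphi_0,a_0)$ lifts to an $\eta$-pair
  $(\varphi,a)$ over $R$.
\item[\textup{(b)}] In \textup{(a)} one can take for $\varphi$ any
  given integrable lift of $\varphi_0$.
\end{itemize}
\end{lemma}

We postpone the proof to Section~\ref{ssec:hodge}, and first explain
how the lemma takes care of the potential.

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Since $D$ is anti-canonical, there is a meromorphic $n$-form $\omega$
with divisor $-D=F-E$. The form $\omega'=\omega/f$ has divisor $P-E$.
As $P\le D$, both are logarithmic volume forms. By \eqref{eq:div} we
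have $\op{div}_\omega\varphi-\op{div}_{\omega'}\varphi=\varphi(f)/f$.
Hence for all $a,a'\in U(R)$
\begin{equation}\label{eq:ratio}
\boxed{\;
\rho_\omega(\varphi,a)-\rho_{\omega'}(\varphi,a')
=\frac{\db_\varphi\tilde f}{\tilde f},
\qquad\text{where }\ \tilde f=f\cdot\frac{a}{a'} .\;}
\end{equation}

Let $(\varphi_0,fu_0)\in\op{MC}_M(R_0)$. The quotients of $R_0$ by the
powers of its maximal ideal form a tower of small extensions. Start
from the $\omega'$-pair $(0,1)$ over $\C$ and apply
Lemma~\ref{lemma:lift}(b) at each step of the tower. This gives an
$\omega'$-pair $(\varphi_0,a_0')$ over $R_0$. By \eqref{eq:ratio},
$(\varphi_0,u_0a_0')$ is an $\omega$-pair.

Now lift $(\varphi_0,u_0a_0')$ to an $\omega$-pair $(\varphi,a)$ over
$R$ by Lemma~\ref{lemma:lift}(a). Then lift $(\varphi_0,a_0')$ to an
$\omega'$-pair $(\varphi,a')$, with the same $\varphi$, by
Lemma~\ref{lemma:lift}(b). By \eqref{eq:ratio} the pair
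$(\varphi,fa/a')$ lies in $\op{MC}_M(R)$, and it lifts
$(\varphi_0,fu_0)$.
\end{proof}

\subsection{The lifting property for volume forms}\label{ssec:hodge}

It remains to prove Lemma~\ref{lemma:lift}, in which the potential no
longer appears. We use the following classical result. It belongs to
Deligne's mixed Hodge theory of relative cohomology, and in this form
it is the untwisted case of \cite[Theorem~3.2]{EV}.

\begin{theo}\label{theo:deligne}
Let $E$ be a reduced strict normal crossings divisor on a smooth
complex projective variety $Z$, and let $0\le B\le E$. Then the
spectral sequence
\[
H^q\bigl(Z,\Omega^p_Z(\log E)(-B)\bigr)\Longrightarrow
\HH^{p+q}\bigl(Z,(\Omega^\bullet_Z(\log E)(-B),d)\bigr)
\]
degenerates at its first page.
\end{theo}

This is the spectral sequence of the Dolbeault complex
\[
K=\bigoplus_pA^{0,\bullet}\bigl(\Omega^p_Z(\log E)(-B)\bigr),
\qquad d=\partial+\db,
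\]
filtered by the subcomplexes $K_{\ge p}$ of forms of holomorphic degree
at least $p$. Degeneration is equivalent
\cite[Proposition~1.3.2]{Del71} to the strictness of $d$:
\begin{equation}\label{eq:strict}
dK\cap K_{\ge p}=d(K_{\ge p})\qquad\text{for all }p .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma:lift}]
Let $B-E$ be the divisor of $\eta$. For a vector valued form
$\psi=\sum\psi_j\partial_j$ let
$i_\psi=\sum\psi_j\wedge(\partial_j\lrcorner\,\cdot\,)$ be the
contraction. It is the $R$-linear derivation of the algebra of forms
with coefficients in $R$ that kills the $(0,\bullet)$-forms and sends
$dz_j$ to $\psi_j$. If $\psi$ takes values in $\Theta$, then $i_\psi$
preserves $K\otimes R$. Moreover, multiplication by $\eta$ and
contraction with $\eta$ are isomorphisms
\begin{equation}\label{eq:iso}
\OO_Z\cong\Omega^n_Z(\log E)(-B),\qquad
\Theta\cong\Omega^{n-1}_Z(\log E)(-B).
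\end{equation}

\smallskip\noindent
\textbf{Step 1.} We rewrite the definition of an $\eta$-pair as the
closedness of a single form. Take any
$\varphi\in(A^{0,\bullet}(\Theta)\otimes\m)^1$ and $a\in U(R)$, and
write $\kappa=\kappa(\varphi)$, $\rho=\rho_\eta(\varphi,a)$. The
derivation $i_\varphi$ is nilpotent of degree $0$, so $e^{i_\varphi}$
is an algebra automorphism. Put
$\ell_\varphi=i_\varphi\partial-\partial i_\varphi$. On the dense open
set $Z-E$ we have
\begin{equation}\label{eq:conj}
e^{i_\varphi}\,d\,e^{-i_\varphi}=d+\ell_\varphi-i_\kappa .
\end{equation}
Indeed, both sides are derivations. Both send a $(0,\bullet)$-form $b$
to $db+\varphi(b)$. Both send $dz_j$ to
$-d\varphi_j-\varphi(\varphi_j)$, since
$\kappa_j=\db\varphi_j+\varphi(\varphi_j)$.

Next, $\ell_\varphi b=\varphi(b)$ and
$\ell_\varphi(dz_j)=\sum_k(\partial_k\varphi_j)\wedge dz_k$, so that
$\ell_\varphi\eta=(\op{div}_\eta\varphi)\,\eta$. Also
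$d(a\eta)=(\db a)\,\eta$. Applying \eqref{eq:conj} to $a\eta$, we find
that the form
\[
\Phi(\varphi,a)=e^{-i_\varphi}(a\eta)\in(K\otimes R)^n
\]
satisfies
\begin{equation}\label{eq:dPhi}
d\,\Phi(\varphi,a)=a\,e^{-i_\varphi}\bigl(\rho\,\eta-i_\kappa\eta\bigr).
\end{equation}
The forms $\rho\,\eta$ and $i_\kappa\eta$ have holomorphic degrees $n$
and $n-1$. In view of \eqref{eq:iso}, it follows that
\emph{$(\varphi,a)$ is an $\eta$-pair if and only if $\Phi(\varphi,a)$
is closed}.

\smallskip\noindent
\textbf{Step 2.} Let $R_0=R/I$. Choose arbitrary lifts $\varphi$, $a$
of $\varphi_0$, $a_0$, and put $\Phi=\Phi(\varphi,a)$. Then $\kappa$
and $\rho$ have coefficients in $I$. Since $\m I=0$, formula
\eqref{eq:dPhi} becomes
\[
d\Phi=\rho\,\eta-i_\kappa\eta\ \in\ K_{\ge n-1}\otimes I .
\]
Applying a graded linear projection $R\to I$ to $\Phi$, we see that
$d\Phi$ is exact in $K\otimes I$. By \eqref{eq:strict} we have
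$d\Phi=d\beta$ for some $\beta\in K_{\ge n-1}\otimes I$ of degree $n$.
By \eqref{eq:iso} we can write
\[
\beta=b\,\eta-i_\psi\eta,\qquad
b\in(A^{0,\bullet}\otimes I)^0,\quad
\psi\in(A^{0,\bullet}(\Theta)\otimes I)^1 .
\]
Using $\m I=0$ once more, we get $\Phi(\varphi-\psi,a-b)=\Phi-\beta$,
which is closed. So $(\varphi-\psi,a-b)$ is an $\eta$-pair lifting
$(\varphi_0,a_0)$. This proves (a).

If the chosen lift $\varphi$ is integrable, then $\kappa=0$ and
$d\Phi\in K_{\ge n}\otimes I$. By \eqref{eq:strict} we can then take
$\beta\in K_{\ge n}\otimes I$, that is, $\psi=0$. This proves (b).
\end{proof}

The proofs of Proposition~\ref{prop:lift}, Theorem~\ref{theo:ha} and
Theorem~\ref{thm:main} are now complete.

\begin{rem}\label{rem:relative}
\textbf{(i)} \ In Proposition~\ref{prop:lift} one may prescribe any
integrable lift $\varphi$ of $\varphi_0$. It suffices to use
Lemma~\ref{lemma:lift}(b) for both volume forms.

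\smallskip\noindent
\textbf{(ii)} \ In \cite[Section~2.2]{KKP17} the form $\omega$ is also
made part of the data to be deformed, under the assumption
$H^1(Z,\mathbb Q)=0$. By Lemma~\ref{lemma:lift}(b) this creates no
obstructions, with or without that assumption.
\end{rem}

\section{Deformations with a constant boundary}\label{sec:constant}

In the deformations governed by $\g$ the isomorphism class of $D$ may
change. For example, if $Z$ is a rational elliptic surface and $D=P$ is
a smooth fiber, then the pole divisor of $f/(1-tf)$ runs through the
nearby fibers. In this section we check that Theorem~\ref{thm:main}
remains true when such changes are forbidden.

\subsection{Removing the potential}

Let $A$ be an ordinary local Artin $\C$-algebra. Denote by
$\mathcal F(A)$ the set of isomorphism classes of triples
$(Z_A,\iota,f_A)$, where
\begin{itemize}
\item $Z_A$ is a flat deformation of $Z$ over $A$;
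\item $\iota:D\times\op{Spec}A\to Z_A$ is a closed embedding over $A$
  extending $D\subset Z$;
\item $f_A:Z_A\to\PP^1$ extends $f$, and $f_A^*(\infty)$ equals
  $P_A:=\iota(P\times\op{Spec}A)$.
\end{itemize}
We write $D_A$ for the image of $\iota$.

\begin{theo}\label{theo:constant}
Under the hypotheses of Theorem~\ref{thm:main}, the functor
$\mathcal F$ is unobstructed.
\end{theo}

As before we trade the potential for its zero fiber. Let
$\mathcal G(A)$ be the set of isomorphism classes of triples
$(Z_A,\iota,F_A)$, where $F_A\subset Z_A$ is a flat deformation of $F$.
In such a triple each component of $E$ deforms separately. Hence
$(Z_A,D_A+F_A)$ is a locally trivial deformation of $(Z,E)$, and is
given by an integrable $\varphi\in A^{0,1}(\Theta)\otimes\m_A$.

In these terms the extensions of $f$ with divisor $F_A-P_A$ are the
$\db_\varphi$-closed elements of $f\cdot U(A)$. They are morphisms to
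$\PP^1$ because $F\cap P=\varnothing$. So
Remark~\ref{rem:relative}(i) says that the map
$\mathcal F\to\mathcal G$ given by $F_A=f_A^*(0)$ is smooth.
Theorem~\ref{theo:constant} is therefore reduced to the following

\begin{prop}\label{prop:G}
The functor $\mathcal G$ is unobstructed.
\end{prop}

\subsection{The \texorpdfstring{$T^1$}{T1}-lifting property}

The functor $\mathcal G$ satisfies Schlessinger's conditions, so we can
use the $T^1$-lifting theorem of Ran and Kawamata \cite{Ran,Kaw,FM}.
Put $A_k=\C[t]/(t^{k+1})$. For a deformation $X$ over $A_k$ let
$T^1(X)$ be the set of isomorphism classes of extensions of $X$ to
$A_k[\epsilon]/(\epsilon^2)$. The theorem states that $\mathcal G$ is
unobstructed if $T^1(X)\to T^1(X|_{A_{k-1}})$ is surjective for all
$k\ge1$ and all $X$. We verify this by Deligne's dimension count
\cite{Del68}.

\begin{proof}[Proof of Proposition~\ref{prop:G}]
Let $A=A_k$ and $X=(Z_A,\iota,F_A)$. Extensions of $(Z_A,\iota)$ are
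locally trivial, and their sheaf of automorphisms is $T_{Z_A/A}(-D_A)$.
Extensions of $F_A$ inside the trivial one are sections of the normal
bundle. Thus
\[
T^1(X)=\HH^1\bigl(Z,[\,T_{Z_A/A}(-D_A)\to N_{F_A/Z_A}\,]\bigr).
\]
By Lemma~\ref{lemma:lift}(b), $\omega$ extends to a generator of
$\Omega^n_{Z_A/A}(\log D_A)$. Contraction with this generator and
adjunction identify the complex above with the restriction map
$\Omega^{n-1}_{Z_A/A}\to\Omega^{n-1}_{F_A/A}(\log D_A|_{F_A})$. Put
\[
C_k=\op{Cone}\bigl(\Omega^\bullet_{Z_A/A}\to
\Omega^\bullet_{F_A/A}(\log D_A|_{F_A})\bigr)[-1],
\]
filter it by the degree of forms, and let $C_j=C_k\otimes_AA_j$ for
$j\le k$. We obtain identifications
$T^1(X|_{A_j})=\HH^n(Z,\op{gr}^{n-1}C_j)$, compatible with restriction.

Consider the total dimensions
\[
h_j=\dim_\C\HH^\bullet(Z,\op{gr}C_j),\qquad
r=\dim_\C H^\bullet(Z,F\setminus D;\C).
\]
They satisfy three relations.
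\begin{itemize}
\item[(1)] $h_j\ge(j+1)r$. Locally our families are products, so the
  Poincar\'e lemma and its logarithmic version hold over $A_j$. Hence
  $\HH^\bullet(Z,C_j)=H^\bullet(Z,F\setminus D;A_j)$, and the spectral
  sequence of the filtration gives the inequality.
\item[(2)] $h_0=r$. By \cite{Del71} the Hodge spectral sequences of $Z$
  and of $F\setminus D$ degenerate, and the restriction
  $H^\bullet(Z,\C)\to H^\bullet(F\setminus D,\C)$ is strict for the
  Hodge filtration. So this map has the same rank as its associated
  graded map, and the cones of the two have cohomology of the same
  dimension.
\item[(3)] $h_j\le h_0+h_{j-1}$, and in case of equality the map
  $\HH^\bullet(Z,\op{gr}C_j)\to\HH^\bullet(Z,\op{gr}C_{j-1})$ is
  surjective. This follows from the exact sequence
  \[
  0\to\op{gr}C_0\xrightarrow{\ t^j\ }\op{gr}C_j\to\op{gr}C_{j-1}\to0 .
  \]
\end{itemize}
Together they force $h_j=(j+1)r$ for all $j\le k$. Thus equality holds
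in (3), and $T^1(X)\to T^1(X|_{A_{k-1}})$ is surjective.
\end{proof}

\end{document}
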